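\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\sq}{\mathbin{\square}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Symmetric Banach manifolds of compact type]{Biholomorphic maps between symmetric Banach manifolds of compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Symmetric Banach manifold, JB*-triple, Automorphism group, Holomorphic vector field, Quasi-multiplier}

\begin{abstract}
The compact dual $M_E$ of the unit ball of a JB*-triple $E$ is a complex Banach manifold which need not contain any compact curve. We show that its automorphism group is a complex Lie group, find all biholomorphic maps between such manifolds, and prove that the complex structure of $M_E$ determines $E$ up to isometry when $E$ is separable, but not in general.
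\end{abstract}

\subjclass[2020]{32M15, 46G20, 58B12, 17C65, 22E65}

\maketitle

\section{Introduction}

Let $E$ be a JB*-triple, i.e.\ a complex Banach space whose open unit ball is a symmetric domain. Such a space has a canonical triple product $\{x,y,z\}$, which in a C*-algebra is $(xy^*z+zy^*x)/2$. Kaup attached to $E$ a simply connected symmetric complex Banach manifold $M_E$, the compact dual of the ball (see \cite{k77,k83,u}). A symmetric Banach manifold is of \emph{compact type} if its universal covering is some $M_E$. In finite dimensions these are the Hermitian symmetric spaces of compact type. Other examples are components of Grassmannians of C*-algebras, and of spaces of continuous maps from a compact space to $\mathbb P^n$. Here we determine the holomorphic vector fields and the automorphisms of $M_E$, and decide to what extent its complex structure determines $E$.

For the ball both matters are well understood. Its automorphisms form a real Banach Lie group, by theorems of Vigu\'e and Upmeier \cite{v,u}. Every bounded symmetric domain is biholomorphic to the ball of a JB*-triple, which is unique up to isometry \cite{k83,ku}. The proofs use Cartan's uniqueness theorem and the Carath\'eodory metric, neither of which is available on $M_E$. When $\dim E<\infty$, compactness takes their place: $\Aut(M_E)$ is a complex Lie group by the Bochner--Montgomery theorem \cite{bm}, and the symmetric metric is unique up to automorphisms because maximal compact subgroups are conjugate. As far as we know, it has remained open whether these two statements hold in infinite dimensions.

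For general $E$, Mellon computed the holomorphic curvature of $M_E$ \cite{m}, and Dineen and Mellon proved that its holomorphic functions are constant \cite{dm}. Automorphisms of infinite dimensional Grassmannians were studied by Kaup \cite{k75} and Cowen \cite{co}. The related problem of making the projective group of a Jordan pair into a Lie group is raised in \cite[Section 10]{bn}.

To describe the maps that occur, we use the canonical chart, which identifies a neighborhood of the base point $o\in M_E$ with a neighborhood of $0\in E$. The bidual $E^{**}$ is again a JB*-triple, and we denote an operator and its bitranspose by the same letter. Put
\[
Q(E)=\{c\in E^{**}:\{E,c,E\}\subset E\},\qquad q_c(z)=\{z,c,z\}.
\]
For a C*-algebra, $Q(E)$ is the usual space of quasi-multipliers. We call a bounded linear bijection $T:E\to F$ of JB*-triples \emph{structural} if there is a bounded linear bijection $T^\sharp:F^{**}\to E^{**}$ with
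\begin{equation}\label{str}
T\{x,T^\sharp c,z\}=\{Tx,c,Tz\},\qquad x,z\in E^{**},\ c\in F^{**}.
\end{equation}
In that case $T^\sharp Q(F)=Q(E)$.

\begin{thm}\label{main}
Let $E$ and $F$ be JB*-triples.
\begin{enumerate}
\item[(a)] In the canonical chart, the holomorphic vector fields on $M_E$ are exactly the polynomials $a+Az+q_c(z)$, where $a\in E$, $c\in Q(E)$, and $A$ is a complex linear combination of hermitian operators on $E^{**}$ with $AE\subset E$.
\item[(b)] On any symmetric Banach manifold $M$ of compact type, all holomorphic vector fields are bounded and complete. The group $\Aut(M)$ of all holomorphic automorphisms is a complex Banach Lie group acting holomorphically, and these fields form its Lie algebra.
\item[(c)] The germ at $0$ of a structural map $T:E\to F$ extends to a biholomorphic map $f_T:M_E\to M_F$. Every biholomorphic map $M_E\to M_F$ has the form
\[
g\circ\exp(q_c)\circ f_T,
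\]
where $g$ is a biholomorphic isometry of $M_F$, $c\in Q(F)$, and $T$ is structural.
\end{enumerate}
\end{thm}

Thus $\Aut(M_E)$ can be larger than a complexification of the isometry group. This happens already for $E=c_0$, where $Q(E)=\ell^\infty$. Nevertheless the uniqueness in Kaup's Riemann mapping theorem has the following counterpart.

\begin{thm}\label{riemann}
Suppose that $E$ is separable, or that $Q(E)=E$. Then $M_E$ and $M_F$ are biholomorphic if and only if $E$ and $F$ are linearly isometric.
\end{thm}

In particular, separable simply connected manifolds of compact type which are biholomorphic are isometrically biholomorphic. The condition $Q(E)=E$ holds for dual JB*-triples and for unital JB*-algebras. Some hypothesis is necessary:

\begin{thm}\label{counter}
There are JB*-triples $E$ and $F$ which are not linearly isometric, although $M_E$ and $M_F$ are biholomorphic.
\end{thm}

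On a manifold with many rational curves, one can bound the degree of a holomorphic object in an affine chart by restricting it to these curves. Zhang \cite{z} used this technique to find the automorphisms of smooth loop spaces of $\mathbb P^n$; see also \cite{mns} for homogeneous bundles. However, for $E=C_0(0,1]$ the manifold $M_E$ is the space of based paths in $\mathbb P^1$, which contains no compact curve. We therefore use arcs which only approximate projective lines.

The closest predecessor of Theorems \ref{riemann} and \ref{counter} is the work of Brown \cite{b} on quasi-multipliers of Hilbert C*-modules and on continuous fields of Hilbert spaces, where the same dependence on separability appears. He multiplies a quasi-multiplier on both sides by strictly positive elements and takes a polar decomposition. A general triple has no such multiplications. We keep the polar decomposition, but apply it along unbounded paths of hermitian operators and finish with a back-and-forth argument.

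Section 2 collects the facts we use and establishes three results on JB*-triples. Theorems \ref{main} and \ref{riemann} are proved in Sections 3 and 4, and Section 5 gives the example for Theorem \ref{counter}. Background on JB*-triples and symmetric manifolds can be found in \cite{ch,u}.

\section{Preliminaries}

The product $\{x,y,z\}$ is symmetric and bilinear in $x,z$, and conjugate linear in $y$. We write $(x\sq y)z=\{x,y,z\}$. The operator $x\sq x$ is hermitian with non-negative spectrum, and $\|\{x,x,x\}\|=\|x\|^3$. Let $\Aut E$ be the group of triple automorphisms of $E$, and let $W=E^{**}$. We shall use the following known results.

\begin{enumerate}
\item[(J1)] Surjective linear isometries are the same as triple isomorphisms. Hence $h$ is hermitian if and only if $ih$ is a derivation. The closed subtriple generated by $x$ is isomorphic to $C_0(\Sigma)$ for some $\Sigma\subset(0,\|x\|]$ with $\Sigma\cup\{0\}$ compact, and $x$ corresponds to the identity function \cite{k83}.

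\item[(J2)] Every JB*-triple is a subtriple of an $\ell^\infty$-sum of an algebra $B(H)$ and copies of the two finite dimensional exceptional Cartan factors. Moreover $\|\{x,y,z\}\|\le\|x\|\|y\|\|z\|$ \cite{fr}.

\item[(J3)] Ultrapowers and biduals of JB*-triples are JB*-triples. The product of $W$ is separately weak* continuous, and its automorphisms and derivations are weak* continuous \cite{d,bt}. If $y\in W$ and $\|y\|\le1$, then $y\sq y$ is a pointwise weak* limit of operators $y'\sq y'$ with $y'\in E$, $\|y'\|\le1$. This follows from the Kaplansky density theorem and the joint strong* continuity of the product on bounded sets \cite{bf,pr}.

\item[(J4)] Every derivation of a JB*-triple is a pointwise norm limit of real linear combinations of operators $i\,y\sq y$ \cite{bf}.

\item[(J5)] $W$ is an $\ell^\infty$-sum of a JBW*-algebra, a triple $pV$ with $p$ a projection in a von Neumann algebra $V$, and triples $L^\infty(\mu,Y)$. Here $Y$ is either the $16$-dimensional exceptional factor or the factor of antisymmetric matrices of some odd size $\ge5$ (\cite{h,hn}; see also \cite{hkpp}).
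\end{enumerate}

We regard vector fields in a chart as maps, with $[\xi,\eta]=\eta'\xi-\xi'\eta$. So $a\in E$ is a constant field and the identity $I$ is the Euler field. The Jordan triple identities give
\begin{equation}\label{br}
[a,q_c]=2a\sq c,\quad [q_b,q_c]=0,\quad [[a,q_b],q_c]=2q_{\{b,a,c\}},\quad [h,q_c]=q_{hc}
\end{equation}
for hermitian $h$. Let $\fk(E)$ be the real Lie algebra of the fields $a+\delta+q_a$, where $a\in E$ and $\delta$ is a derivation. From \cite{k77,u} we need the following description of $M_E$. It is simply connected. A connected real Banach Lie group $K$ acts on it transitively and analytically by biholomorphic maps, and the Lie algebra of $K$ is $\fk(E)$ in the canonical chart. The norm of $E=T_oM_E$ extends to a $K$-invariant tangent norm, which near $o$ is uniformly equivalent to the norm of the chart. Note that $a$ and $q_a$ lie in $\fk(E)+i\fk(E)$, so they are defined on all of $M_E$.

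A hermitian operator $h$ on a Banach space has real spectrum, and its norm equals its spectral radius \cite{bd}. For $f\in C^\infty(\mathbb R)$ one sets $f(h)=\int\varphi(s)e^{ish}ds$, where $\varphi\in L^1(\mathbb R)$ satisfies $\int\varphi(s)e^{is\lambda}ds=f(\lambda)$ near the spectrum. This calculus is multiplicative, extends the holomorphic one, and passes to invariant subspaces and quotients. Cutting $f$ off and using Plancherel's theorem, we obtain
\begin{equation}\label{calc}
\|f(h)\|\le CN\max_{[-N,N]}(|f|+|f'|),\qquad N\ge1+\|h\|,
\end{equation}
with an absolute constant $C$. If $h_m$ is a bounded sequence of hermitian operators and $(h_m-\gamma)x\to0$ with $\gamma$ real, then $e^{ish_m}x\to e^{is\gamma}x$, and so $f(h_m)x\to f(\gamma)x$.

Let $\cC(E)$ be the convex hull of the operators $2y\sq y-I$ with $y\in E$, $\|y\|\le1$. Its elements are hermitian contractions, and $-I\in\cC(E)$.

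\begin{lemma}\label{average}
Let $Z\subset E$ be a closed subtriple generated by $n\ge1$ elements, and let $\gamma=1/(n+1)$. There are $h_m\in\cC(E)$ such that $h_mz\to\gamma z$ for all $z\in Z$.
\end{lemma}

\begin{proof}
By (J3), Mazur's theorem and the separability of $Z$, it suffices to approximate $\gamma I$ pointwise weak* on $Z$ by elements of $\cC(W)$. This can be done separately in each summand in (J5).

In a JBW*-algebra, the unit gives the operator $I$, and $\gamma I$ is a convex combination of $\pm I$. In $L^\infty(\mu,Y)$, take a complete tripotent $e\in Y$. Then $2e\sq e-I$ is the projection onto the Peirce space $Y_2(e)$. The compact group $\Aut Y$ acts irreducibly, so the average of this projection is the scalar $\dim Y_2(e)/\dim Y\ge1/2\ge\gamma$. We again form a convex combination with $-I$.

In $pV$, let $r$ be the supremum of $p$ and the right supports of the $n$ generators. The component of $Z$ lies in $pVr$. By Kaplansky's formula, $r=p+r_1+\dots+r_n$ is an orthogonal sum in which $r_j$ is equivalent to some $p_j\le p$. The projections $p$ and $r_j+p-p_j$ are equivalent to $p$, and their mean is at least $\gamma r$. Apply Dixmier's approximation theorem in $rVr$ to this mean. It shows that the closed convex hull of the projections $r'\le r$ equivalent to $p$ contains an element $\zeta r$, with $\zeta$ central in $V$ and $\gamma\le\zeta\le1$. For each such $r'$ choose $e$ with $ee^*=p$, $e^*e=r'$, and put $y=(1+\gamma)^{1/2}(1+\zeta)^{-1/2}e$. Then $\|y\|\le1$ and
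\[
2(y\sq y)z=(1+\gamma)(1+\zeta)^{-1}(z+zr'),\qquad z\in pVr.
\]
Convex combinations of these operators tend to $(1+\gamma)I$ on $pVr$.
\end{proof}

Let $\cQ(E)$ be the Banach space of continuous homogeneous quadratic maps $q:E\to E$ such that $[q,q_b]=0$ for all $b\in E$.

\begin{prop}\label{quasi}
\textup{(a)} The map $c\mapsto q_c|_E$ is a conjugate linear isometry of $Q(E)$ onto $\cQ(E)$.

\textup{(b)} Each $h\in\cC(E)$ induces an operator on $Q(E)/E$ with spectrum in $(-\infty,0]$.
\end{prop}

\begin{proof}
The map in (a) is a contraction into $\cQ=\cQ(E)$. It is injective, since $\{E,c,E\}=0$ implies $\{c,c,c\}=0$ by (J3). It is isometric on $E$, so $\cQ_0=\{q_b:b\in E\}$ is closed. If $h$ is hermitian on $E$, then
\[
e^{is\ad h}q=e^{-ish}\circ q\circ e^{ish}.
\]
Hence $\ad h$ is a hermitian operator on $\cQ$ which preserves $\cQ_0$. By polarization, $H_{x,y}=\ad(2x\sq y)$ preserves both spaces for $x,y\in E$.

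Put $\alpha=\ad x$, $\beta=\ad q_y$, $x'=\{x,y,x\}$ and $\alpha'=\ad x'$. Then $[\alpha,\beta]=H_{x,y}$ and $[H_{x,y},\alpha]=-2\alpha'$. Since $\beta$ vanishes on $\cQ$, for $q\in\cQ$ we get
\[
\beta\alpha^2q=-2\alpha H_{x,y}q+2\alpha'q,\qquad
\beta^2\alpha^2q=2H_{x,y}^2q-2H_{x',y}q.
\]
The field $\alpha^2q$ is constant, so $\beta^2\alpha^2q\in\cQ_0$ by (\ref{br}). Thus $H_{x,y}^2=H_{x',y}$ on $\cQ/\cQ_0$. If $\|y\|\le1$, it follows that the powers $H_{y,y}^{2^m}$ are bounded on the quotient. Being hermitian, $H_{y,y}$ is a contraction there. As $\ad I$ is the identity of $\cQ$, the spectrum of $\ad h$ on $\cQ/\cQ_0$ lies in $(-\infty,0]$ for all $h\in\cC(E)$. By (\ref{br}), this gives (b) once (a) is proved.

Let $q\in\cQ$ and let $X\subset E$ be finite. Apply Lemma \ref{average} to the subtriple generated by $X\cup q(X)$. Translating a positive definite bump function, we find $f(\lambda)=\int\varphi(s)e^{is\lambda}ds$ with compact support in $(0,\infty)$ and $f(\gamma)=\|\varphi\|_1=1$. Since $f(\ad h_m)$ vanishes on the quotient, $f(\ad h_m)q=q_{b_m}$ with $b_m\in E$ and $\|b_m\|\le\|q\|$. For $x\in X$,
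\[
q_{b_m}(x)=\int\varphi(s)e^{-ish_m}q(e^{ish_m}x)\,ds\longrightarrow f(\gamma)q(x)=q(x).
\]
So $q$ is the pointwise limit of a net $q_b$ with $\|b\|\le\|q\|$. A weak* cluster point $c$ of the elements $b$ satisfies $q=q_c|_E$ and $\|c\|\le\|q\|$.
\end{proof}

If $E$ is a dual space, the cluster point can be taken in $E$, so $Q(E)=E$. In a unital JB*-algebra the same follows from $c=\{1,\{1,c,1\},1\}$.

Part (b) of the next proposition is a triple version of Okayasu's polar decomposition of isomorphisms of C*-algebras \cite{o}.

\begin{prop}\label{polar}
\textup{(a)} A bounded linear bijection $T:E\to F$ is structural provided that $T^{-1}\circ q_b\circ T\in\cQ(E)$ for all $b\in F$ and $T\circ q_a\circ T^{-1}\in\cQ(F)$ for all $a\in E$.

\textup{(b)} Let $T:E^{**}\to F^{**}$ and $T^\sharp:F^{**}\to E^{**}$ be any bounded linear bijections satisfying \textup{(\ref{str})}. Then $T=Ue^{l}$ and $T^\sharp=e^lU^{-1}$, where $U$ is a triple isomorphism and $l$ is hermitian.
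\end{prop}

\begin{proof}
(a) By Proposition \ref{quasi}, $T^{-1}\circ q_b\circ T=q_{T^\sharp b}$ for a bounded linear map $T^\sharp:F\to E^{**}$. Its weak* continuous extension to $F^{**}$ satisfies (\ref{str}) by (J3). The same construction for $T^{-1}$ gives the inverse of $T^\sharp$.

(b) Pulling back the third identity in (\ref{br}) by $T$, we obtain $T^\sharp\{x,w,z\}=\{T^\sharp x,T^{-1}w,T^\sharp z\}$. Hence $S=T^\sharp T$ satisfies
\begin{equation}\label{S}
S\{x,w,z\}=\{Sx,S^{-1}w,Sz\},\qquad Tx\sq Tx=T(x\sq Sx)T^{-1}.
\end{equation}
An approximate eigenvalue $\lambda$ of $S$ has an eigenvector $x$ in an ultrapower. There $Tx\sq Tx$ is similar to $\bar\lambda\,x\sq x$, which forces $\lambda>0$. So the boundary of the spectrum of $S$, and hence the whole spectrum, lies in $(0,\infty)$.

Put $l=\frac12\log S$. On the Banach space of bounded maps $m(x,w,z)$ which are linear in $x,z$ and conjugate linear in $w$, define
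\[
(\theta m)(x,w,z)=l\,m(x,w,z)-m(lx,w,z)+m(x,lw,z)-m(x,w,lz).
\]
This is a sum of commuting operators with real spectra, so $(e^{2\theta}-1)/\theta$ is invertible. By (\ref{S}), $e^{2\theta}$ fixes the triple product. Therefore $\theta$ annihilates it, i.e.\ $il$ is a derivation. Then (\ref{str}) shows that $U=Te^{-l}$ preserves the product.
\end{proof}

\section{Proof of Theorem \ref{main}}

The first step is a bound on the degree.

\begin{prop}\label{degree}
In the canonical chart, every holomorphic vector field $\xi$ on $M_E$ is a polynomial of degree at most two. Its homogeneous terms are holomorphic vector fields on $M_E$.
\end{prop}

\begin{proof}
Let $r_\theta$ be the flow of $iI\in\fk(E)$. The global field
\[
\frac1{2\pi}\int_0^{2\pi}e^{-i(n-1)\theta}r_\theta^*\xi\,d\theta
\]
agrees near $o$ with the term of degree $n$ in the Taylor series of $\xi$. So we may assume that near $o$ the field $\xi$ is a homogeneous polynomial $p$ of degree $n\ge3$, and we must show that $p=0$.

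For $a\in E$ let $g_a=\exp(a+q_a)\in K$. If $\|a\|<\pi/2$, the integral curve of $a+q_a$ in $E$ starting at $0$ is $\tan(ta)$, $0\le t\le1$, in the sense of (J1). Let $J_a=J(1)$, where $\dot J=2(\tan(ta)\sq a)J$ and $J(0)=I$. Gronwall's inequality gives
\[
\|J_a\|\le\exp\int_0^12\|a\|\tan(t\|a\|)\,dt=1+\|\tan a\|^2.
\]
For small $a$ we have $p(\tan a)=J_a\,(g_a^*\xi)(o)$. Both sides are real analytic in $a$, so the identity holds whenever $\|a\|<\pi/2$. Thus
\begin{equation}\label{growth}
\|p(\tan a)\|\le(1+\|\tan a\|^2)\,\|(g_a^*\xi)(o)\|.
\end{equation}

Fix $x\in E$ and $\ep>0$. In the subtriple generated by $x$ consider, for $s>0$,
\[
u_s(\lambda)=\frac{\lambda}{s+(\ep-\lambda)_+},\qquad
a_s(\lambda)=\arg\big(s+(\ep-\lambda)_++i\lambda\big).
\]
Then $\|a_s\|<\pi/2$, $\tan a_s=u_s$, $\|su_s\|\le\|x\|$ and $\|su_s-x\|\le\ep$. The function $a_s(\lambda)$ is jointly continuous on $[0,1]\times[0,\|x\|]$, so $a_s$ converges in $E$ as $s\to0$. Consequently $(g_{a_s}^*\xi)(o)$ stays bounded, and (\ref{growth}) yields $p(su_s)=O(s^{n-2})\to0$. Since $p$ is Lipschitz on bounded sets and $\ep$ is arbitrary, $p(x)=0$.
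\end{proof}

Let $\fg=\fk(W)+i\fk(W)$. This is a Banach Lie algebra for the supremum norm on the unit ball of $W$. Call the fields $a+q_a$, $a\in W$, and the derivations of $W$ \emph{elementary}. Let $G$ be the group of automorphisms of $\fg$ generated by the $e^{\ad\zeta}$ with $\zeta$ elementary.

\begin{lemma}\label{bounded}
For every $\xi\in\fg$ we have $\sup_{\kappa\in G}\|(\kappa\xi)(0)\|<\infty$.
\end{lemma}

\begin{proof}
First let $\xi=I$. For a derivation $\delta$, the map $e^{\ad\delta}$ fixes $I$ and permutes the fields $a+q_a$. So we need only consider products $\kappa$ of maps $e^{\ad(a+q_a)}$. By (J2) we may then replace $W$ by an exceptional factor or by $B(H)$. In the first case these products lie in a compact group. In the second case the map
\[
\begin{pmatrix}a_{11}&a_{12}\\a_{21}&a_{22}\end{pmatrix}\longmapsto a_{12}+a_{11}z-za_{22}-za_{21}z
\]
reverses brackets. Under it $I$ comes from a projection, and $a+q_a$ from a skew-adjoint matrix. Hence $\kappa I$ comes from a projection, and $\|(\kappa I)(0)\|\le1$. So $C_0=\sup_\kappa\|(\kappa I)(0)\|$ is finite.

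Now let $\zeta$ be elementary and $\kappa\in G$. The entire function
\[
t\mapsto(\kappa e^{t\ad\zeta}\kappa^{-1}I)(0)
\]
has exponential type at most $\|\ad\zeta\|$ and is bounded by $C_0$ on $\mathbb R$. Its derivative at $0$ is $[\kappa\zeta,I](0)=(\kappa\zeta)(0)$. Bernstein's inequality gives $\|(\kappa\zeta)(0)\|\le C_0\|\ad\zeta\|$. The elementary fields span $\fg$ over $\mathbb C$, so the lemma follows.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.}
(a) The listed polynomials form the closed subalgebra $\fg_E=\{\xi\in\fg:\xi(E)\subset E\}$. By (J3), its elements are determined by their restrictions to $E$.

Let $a+A+q$ be a global field, decomposed as in Proposition \ref{degree}, and let $b\in E$. The global field $[q,q_b]$ is cubic, hence zero. So $q=q_c$ with $c\in Q(E)$, by Proposition \ref{quasi}. Applying this to the global quadratic field $[A,q_b]$, we get $[A,q_b]=q_{A^\sharp b}$ with $A^\sharp:E\to W$ bounded and linear. Extend $A$ and $A^\sharp$ weak* continuously to $W$. By (J3),
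\[
A\{x,w,z\}=\{Ax,w,z\}-\{x,A^\sharp w,z\}+\{x,w,Az\}
\]
on $W$. Applying $\ad A$ to the third identity in (\ref{br}) gives the same formula with $A$ and $A^\sharp$ interchanged. Thus $A-A^\sharp$ and $i(A+A^\sharp)$ are derivations, and our field lies in $\fg_E$.

Conversely, the adjoint action of $\fk(E)$ on $\fg_E$ integrates to a right action $\xi\mapsto g^*\xi$ of the universal covering group $\tilde K$ of $K$. For $g$ near the identity this is the pull back of vector fields near $o$. Since $M_E$ is simply connected, the stabilizer of $o$ in $\tilde K$ is connected. So it is generated by exponentials of derivations, which act linearly in the chart. Therefore
\[
\hat\xi(go)=g'(o)\,(g^*\xi)(0),\qquad g\in\tilde K,
\]
is a well defined vector field on $M_E$. It equals $\xi$ near $o$, and the construction is equivariant, so $\hat\xi$ is holomorphic.

(b) The group $\tilde K$ acts on $\fg_E$ by restrictions of elements of $G$, and $\|\hat\xi(go)\|=\|(g^*\xi)(0)\|$. By Lemma \ref{bounded}, $\hat\xi$ is bounded. Hence the fields $g^*\hat\xi$, $g\in K$, are uniformly bounded on a fixed ball in the chart. By the Cauchy estimates, all integral curves of $\hat\xi$ exist for a common positive time, so $\hat\xi$ is complete. The same estimates show that the holomorphic vector fields form a Banach Lie algebra for the norm $\|\xi\|_\infty=\sup_{M_E}\|\xi\|$.

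The fields on $M$ form the closed subalgebra $\mathfrak a$ of fields on its universal covering which are invariant under deck transformations. So they too are bounded and complete. The map $(\xi,p)\mapsto\exp(\xi)p$ is holomorphic on $\mathfrak a\times M$. Exponentials of small fields multiply according to the Campbell--Hausdorff formula: this holds near the base point by \cite[Ch.~III, \S4.7]{bo}, and hence everywhere. If $\xi$ is small and $\exp\xi=\mathrm{id}$, then the time one map of the lifted field is a deck transformation fixing $o$, so it is the identity. Taylor's formula in the translates of the chart gives $\|\xi\|_\infty\le C\|\xi\|_\infty^2$, whence $\xi=0$. So $\exp$ is injective near $0$. Finally, every automorphism of $M$ acts continuously on $\mathfrak a$ by the closed graph theorem. The local description of Lie groups \cite[Ch.~III, \S1.9]{bo} now makes $\Aut(M)$ a complex Lie group with $\exp$ as a chart, and its action is holomorphic.

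(c) Let $T$ be structural. By Proposition \ref{polar}(b), it carries $\fg_E$ onto $\fg_F$, and it matches the subalgebras of fields vanishing at $0$. This isomorphism integrates to the universal coverings of the identity components of $\Aut(M_E)$ and $\Aut(M_F)$. It matches the stabilizers of the base points, since these are connected. So it induces a biholomorphic map $f_T:M_E\to M_F$. As $f_T$ carries each constant field $a$ to $Ta$, it equals $T$ near $o$.

Let $f:M_E\to M_F$ be biholomorphic. After composing with an isometry we have $f(o)=o$. The field $f_*I$ vanishes at $o$ with derivative $I$, so by (a) it is $I+q_c$ for some $c\in Q(F)$. Since $e^{\ad q_c}(I+q_c)=I$, the map $\exp(-q_c)\circ f$ preserves the Euler field. Hence it agrees near $o$ with a linear bijection $T$. This $T$ matches the global quadratic fields, so it is structural by Proposition \ref{polar}(a). Thus $f=\exp(q_c)\circ f_T$. \qed

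\section{Proof of Theorem \ref{riemann}}

Triple isomorphisms are structural, so one implication follows from Theorem \ref{main}(c). For the other, the same theorem provides a structural map $T:E\to F$. Identify $F^{**}$ with $W=E^{**}$ by the triple isomorphism in Proposition \ref{polar}(b). Then $T=T^\sharp=P$ is the exponential of a hermitian operator on $W$, and
\begin{equation}\label{setup}
F=PE,\qquad PQ(F)=Q(E).
\end{equation}
If $Q(E)=E$, then $P^2E\subset E$. Since $P^{\pm1}$ are limits of polynomials in $P^2$, we get $F=E$. So for the rest of this section $E$, and hence $F$, is separable.

Let $k$ belong to the convex cone generated by $\cC(E)$. Proposition \ref{polar}(b) applies to $Pe^k$, with $(Pe^k)^\sharp=e^kP$. Moving the isomorphism to the right, we obtain $U=U(k)\in\Aut W$ and a hermitian operator $l$ with
\begin{equation}\label{U}
e^{l}U=Pe^{k},\qquad e^{-l}U=P^{-1}e^{-k},\qquad e^{2l}=Pe^{2k}P.
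\end{equation}
Both depend smoothly on $k$, by the holomorphic functional calculus. In the next lemma $N=1+\|k\|$, and $C$ denotes constants depending only on $P$. Comparing spectral radii in (\ref{U}) shows that $\|l\|\le CN$.

\begin{lemma}\label{estimate}
\textup{(a)} For $x\in E$,
\[
\dist(Ux,F)+\dist(U^{-1}Px,E)\le CN^3\|x\|^{1/2}\|e^{-2k}x\|^{1/2}.
\]

\textup{(b)} Along any segment in the cone, $\|\dot U\|\le CN\|\dot k\|$.
\end{lemma}

\begin{proof}
(a) Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $B=e^{2l}$ and $B_0=P\chi(k)e^{2k}P$. By Proposition \ref{quasi}(b) and (\ref{setup}), $B_0Q(F)\subset F$. By (\ref{calc}),
\[
\|B-B_0\|\le CN,\qquad\|\lambda(\lambda+B)^{-1}\|\le CN\quad(\lambda>0).
\]
So for $\lambda\ge\lambda_0=2C^2N^2$ the operator $\lambda+B_0$ is invertible, and the resolvent identity gives
\[
\|B(\lambda+B)^{-1}-B_0(\lambda+B_0)^{-1}\|\le 2C^3N^3/\lambda.
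\]
The operator $B_0(\lambda+B_0)^{-1}$ maps $Q(F)$ into $F$. For large $\lambda$ this follows from the Neumann series, and for all $\lambda\ge\lambda_0$ by analytic continuation. Splitting the integral
\[
e^l=\frac1\pi\int_0^\infty\lambda^{-1/2}B(\lambda+B)^{-1}d\lambda
\]
at $\lambda_0$, we find
\begin{equation}\label{root}
\dist(e^lw,F)\le CN^2\|w\|,\qquad w\in Q(F).
\end{equation}
Since $Ux=e^lP^{-1}e^{-k}x$ and $P^{-1}E\subset Q(F)$, it follows that
\begin{equation}\label{forward}
\dist(Ux,F)\le CN^2\|e^{-k}x\|.
\end{equation}
Put $\nu=\|x\|^{1/2}\|e^{-2k}x\|^{1/2}$. The three lines theorem gives $\|e^{-k}x\|\le\nu$, which settles the first term.

For the second term we may assume that $0<\nu\le\|x\|$. Define $s\ge0$ by $e^{-s}\|x\|=\nu=e^s\|e^{-2k}x\|$. From (\ref{U}),
\[
2\cosh(k-s)\,U^{-1}Px=e^{-s}P^{-1}e^lPx+e^sPUe^{-k}x.
\]
By (\ref{root}), the first summand is within $CN^2\nu$ of $E$. By (\ref{forward}), the second is within $CN^2\nu$ of an element of $PF\subset Q(E)$, which can be chosen of norm at most $Ce^s\nu$. The operator $R=(2\cosh(k-s))^{-1}$ preserves $E$ and has norm at most $CN$. On $Q(E)/E$ it coincides with $(1-\chi)(k)R$, whose norm is at most $CNe^{-s}$ by (\ref{calc}). Applying $R$, we get $\dist(U^{-1}Px,E)\le CN^3\nu$.

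(b) Put $p=e^l$, $\delta=\dot UU^{-1}$ and $LX=lX-Xl$. Then $L$ is hermitian on the algebra of bounded operators on $W$. Let $Y_\pm$ be the right logarithmic derivative of $P^{\pm1}e^{\pm k}$. By (\ref{U}),
\[
Y_+=\dot pp^{-1}+e^L\delta,\qquad Y_-=-p^{-1}\dot p+e^{-L}\delta,
\]
so $(1+e^L)\delta=Y_++e^LY_-$. On the other hand,
\[
Y_\pm=\pm\int_0^1(P^{\pm1}e^{\pm\tau k})\,\dot k\,(P^{\pm1}e^{\pm\tau k})^{-1}d\tau.
\]
The function $\Psi(z)=e^{zl}Ue^{-zk}$ has $\Psi(\pm1)=P^{\pm1}$. By the three lines theorem, $\|\Psi(z)^{\pm1}\|\le C$ for $-1\le z\le1$. Since $P^{\pm1}e^{\pm\tau k}=e^{\pm\tau l}\Psi(\pm(1-\tau))$, we can write $Y_\pm=\int_0^1e^{\pm\tau L}X_\pm(\tau)\,d\tau$ with $\|X_\pm(\tau)\|\le C\|\dot k\|$. Hence
\[
\delta=\int_0^1\Big(\frac{e^{\tau L}}{1+e^L}X_+(\tau)+\frac{e^{(1-\tau)L}}{1+e^L}X_-(\tau)\Big)d\tau.
\]
The functions $e^{\tau\lambda}/(1+e^\lambda)$ and their derivatives are bounded by $1$, so (\ref{calc}) completes the proof.
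\end{proof}

We give $W^n$ the maximum norm and let operators act on tuples entrywise. For $w,w'\in W^n$ put
\[
d_F(w,w')=\inf_{v\in\Aut F}\|w-vw'\|,
\]
and define $d_E$ likewise. These are pseudometrics. The next lemma is a form of Moser's path method, and holds equally with $E$ in place of $F$.

\begin{lemma}\label{track}
Let $u_\tau$, $0\le\tau\le1$, be a $C^1$ path in $\Aut W$ with $\|\dot u_\tau\|\le R$, where $R\ge1$. Suppose that $w\in W^n$, $\|w\|\le1$, and $\dist(u_\tau w,F^n)<\eta\le1$ for all $\tau$. Then $d_F(u_0w,u_1w)\le12R\sqrt\eta$.
\end{lemma}

\begin{proof}
Let $m=\lceil R/\sqrt\eta\rceil$. Choose $y_j\in F^n$ with $\|y_j-u_{j/m}w\|<\eta$, and let $y(\sigma)$, $0\le\sigma\le m$, be the polygonal path with $y(j)=y_j$. The integral $\delta_j$ of $\dot u_\tau u_\tau^{-1}$ over $[j/m,(j+1)/m]$ is a derivation of $W$ of norm at most $R/m$, and
\[
\|u_{(j+1)/m}w-u_{j/m}w-\delta_ju_{j/m}w\|\le R^2/m^2.
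\]
For $j\le\sigma\le j+1$ we have $\|y(\sigma)-u_{j/m}w\|\le\eta+R/m$. Therefore
\[
\|y_{j+1}-y_j-\delta_jy(\sigma)\|<3\eta+2R^2/m^2\le5\eta.
\]
By (J3) and (J4), $\delta_jy(\sigma)$ lies in the weak* closure of the real subspace
\[
\{\delta y(\sigma):\delta\text{ a derivation of }F\}\subset F^n.
\]
By the Hahn--Banach theorem, $y_{j+1}-y_j$ is at distance less than $5\eta$ from this subspace itself. By compactness there is a piecewise constant family $\delta(\sigma)$ of derivations of $F$ with $\|\dot y-\delta y\|<5\eta$. Solve $\dot v=\delta v$, $v(0)=I$, in $\Aut F$. The derivative of $v^{-1}y$ has norm less than $5\eta$, so $\|y_m-v(m)y_0\|\le5m\eta\le10R\sqrt\eta$. The two endpoints contribute a further $2\eta$.
\end{proof}

For $z\in E^n$ write
\[
\rho_z(k,k')=d_F\big(U(k)z,U(k')z\big)+d_E\big(U(k)^{-1}Pz,U(k')^{-1}Pz\big).
\]
Suppose that $\|k\|,\|k'\|\le t$ with $t\ge1$, and that $\|e^{-2k''}z\|\le\eta$ for all $k''$ on the segment from $k$ to $k'$. Lemmas \ref{estimate} and \ref{track} give
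\begin{equation}\label{segment}
\rho_z(k,k')\le Ct^4\eta^{1/4},
\end{equation}
where $C$ depends only on $P$ and on a bound for $\|z\|$.

We say that a sequence $k_m=t_mh_m$, with $h_m\in\cC(E)$, is \emph{adapted} to $z\in E^n$ if $t_m\to\infty$ and $h_mz\to\gamma z$ for some $\gamma>0$. By Lemma \ref{average}, every tuple has an adapted sequence.

\begin{lemma}\label{cut}
Let $k_m=t_mh_m$ be adapted to $z\in E^n$. Let $w_m$ be either of the sequences $P^{-1}U(k_m)z$ and $U(k_m)^{-1}Pz$. There are $z_m\in E^n$ and $C_1,\beta>0$ such that $\|z_m-w_m\|\to0$ and
\[
\|e^{-th_m}z_m\|\le C_1e^{-\beta t}\qquad\text{for all $t\ge0$ and all $m$.}
\]
\end{lemma}

\begin{proof}
Take a smooth $f$ with $f(\gamma)=1$ and support in $(3\gamma/4,\infty)$. Then $f(h_m)z\to z$, so we may replace $z$ by $f(h_m)z$ in the definition of $w_m$. By (\ref{calc}), $\|e^{-th_m}f(h_m)z\|=O(e^{-3\gamma t/4})$ uniformly in $m$. Lemma \ref{estimate}(a) therefore gives $w_m'\in E^n$ with $\|w_m'-w_m\|\to0$. From (\ref{U}),
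\[
e^{-k}P^{-1}U=U^{-1}P^{-1}e^{-k},\qquad e^{-k}U^{-1}P=PUe^{-k}.
\]
In both cases it follows that $\|e^{-k_m}w_m\|=O(e^{-3\gamma t_m/4})$.

Now take a smooth $g$ which equals $1$ on $[\gamma/2,\infty)$ and has support in $(\gamma/4,\infty)$. By (\ref{calc}), $\|(1-g)(h_m)e^{k_m}\|=O(t_me^{\gamma t_m/2})$, so $(1-g)(h_m)w_m\to0$. Thus $z_m=g(h_m)w_m'$ has the required properties, with $\beta=\gamma/4$.
\end{proof}

\begin{lemma}\label{continue}
Given $C_1,\beta,\ep>0$, there is $t_0$ with the following property. Suppose that $h\in\cC(E)$ and $z\in E^n$ satisfy $\|e^{-sh}z\|\le C_1e^{-\beta s}$ for all $s\ge0$. Then for every $t\ge t_0$ and $a\in E$ there is a sequence $k_j$ adapted to $(z,a)$ such that $\rho_z(th,k_j)<\ep$ for all $j$.
\end{lemma}

\begin{proof}
Put $s_j=t+j$. By (\ref{segment}),
\[
\rho_z(th,s_jh)\le C\sum_{i\ge0}(t+i+1)^4e^{-\beta(t+i)/2},
\]
with $C$ depending only on $P$ and $C_1$. Choose $t_0$ so that the right side is less than $\ep/2$ for $t\ge t_0$.

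Let $Z$ be the closed subtriple generated by $a$, the entries of $z$, and the finitely many elements $y$ which occur in an expression for $h$. Then $hZ\subset Z$. Let $h_m$ and $\gamma$ be given by Lemma \ref{average}. Expanding in power series, we see that for fixed $j$ and $m\to\infty$,
\[
e^{-2s_j((1-\tau)h+\tau h_m)}z\longrightarrow e^{-2s_j\tau\gamma}e^{-2s_j(1-\tau)h}z
\]
uniformly for $0\le\tau\le1$. The limit has norm at most $C_1e^{-2s_j\min(\beta,\gamma)}$. Choose $m(j)\ge j$ so that the left side has norm at most twice this number, and put $k_j=s_jh_{m(j)}$. This sequence is adapted to $(z,a)$, and $\rho_z(s_jh,k_j)\to0$ by (\ref{segment}). It remains to discard finitely many terms.
\end{proof}

\noindent{\it Proof of Theorem \ref{riemann}.}
Let $x\in E^n$, $y\in F^n$ and $\ep>0$. We introduce two relations.
\begin{itemize}
\item $x\to_\ep y$ means: for every $a\in E$ there are $u\in\Aut E$ and a sequence $k_m$ adapted to $u(x,a)$ such that $d_F(U(k_m)ux,y)<\ep$ for all $m$.
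\item $x\leftarrow_\ep y$ means: for every $b\in F$ there are $v\in\Aut F$ and a sequence $k_m$ adapted to $P^{-1}v(y,b)$ such that $d_E(U(k_m)^{-1}vy,x)<\ep$ for all $m$.
\end{itemize}
Either relation implies that $\|Vx-y\|<\ep$ for some $V\in\Aut W$. We claim that for every $\ep'>0$:
\begin{enumerate}
\item[(i)] if $x\to_\ep y$ and $a\in E$, then $(x,a)\leftarrow_{\ep'}(y',b)$ for some $b\in F$ and some $y'\in F^n$ with $\|y'-y\|<2\ep$;
\item[(ii)] if $x\leftarrow_\ep y$ and $b\in F$, then $(x',a)\to_{\ep'}(y,b)$ for some $a\in E$ and some $x'\in E^n$ with $\|x'-x\|<2\ep$.
\end{enumerate}

For (i), take $u$ and $k_m=t_mh_m$ as in the definition. Put $z=u(x,a)$ and apply Lemma \ref{cut} to $w_m=P^{-1}U(k_m)z$. Let $t_0$ be given by Lemma \ref{continue} for $C_1,\beta,\ep'/2$. Fix $m$ with $t_m\ge t_0$ and
\begin{equation}\label{close}
\|Pz_m-U(k_m)z\|<\min(\ep,\ep'/2).
\end{equation}
Choose $v\in\Aut F$ with $\|U(k_m)ux-vy\|<\ep$, and put $(y',b)=v^{-1}Pz_m$. Then $\|y'-y\|<2\ep$. Given $b'\in F$, Lemma \ref{continue} provides a sequence $k_j'$ adapted to $(z_m,P^{-1}vb')=P^{-1}v(y',b,b')$ with $\rho_{z_m}(k_m,k_j')<\ep'/2$. Together with (\ref{close}), this gives
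\[
d_E\big(U(k_j')^{-1}v(y',b),(x,a)\big)<\ep',
\]
which proves (i).

For (ii), put $z=P^{-1}v(y,b)$ and apply Lemma \ref{cut} to $w_m=U(k_m)^{-1}Pz$. With $t_0$ chosen as before, fix $m$ with $t_m\ge t_0$ and $\|z_m-w_m\|<\min(\ep,\ep'/2)$. Choose $u\in\Aut E$ with $\|U(k_m)^{-1}vy-ux\|<\ep$, and put $(x',a)=u^{-1}z_m$. Then $\|x'-x\|<2\ep$. Given $a'\in E$, Lemma \ref{continue} provides a sequence $k_j'$ adapted to $u(x',a,a')$ with $\rho_{z_m}(k_m,k_j')<\ep'/2$. Hence $d_F(U(k_j')u(x',a),(y,b))<\ep'$.

The empty tuples satisfy both relations. Starting from them, apply (i) and (ii) alternately, with $\ep'=2^{-j}$ at step $j$. Let the prescribed elements $a$ in (i) and $b$ in (ii) run through countable dense subsets of $E$ and $F$, each element being used infinitely often. The changes in each entry are summable, so in the limit we obtain dense sequences $(x_i)$ in $E$ and $(y_i)$ in $F$. For all $n$ and $\ep>0$, some isometry $V\in\Aut W$ satisfies $\|Vx_i-y_i\|<\ep$ for $i\le n$. Therefore $\|\sum\lambda_ix_i\|=\|\sum\lambda_iy_i\|$ for all finite linear combinations, and $x_i\mapsto y_i$ extends to a linear isometry of $E$ onto $F$. \qed

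\section{The nonseparable case}

Our example consists of two continuous fields of Hilbert spaces. Brown \cite[Sections 5 and 6]{b} showed that nonseparable fields can be isomorphic without being unitarily isomorphic. An isometry of triples need not be a module map, so we give a direct argument.

Let $\Gamma$ be an uncountable vector space over $\mathbb Z/2$, with the discrete topology. Let $X=\Gamma\cup\{\infty\}$ be its one-point compactification, and let $H=\ell^2(\Gamma)$, with standard basis $(e_i)$. The space $\ell^\infty(X,H)$ is a JB*-triple for the pointwise product
\[
\{x,y,z\}=\tfrac12\big(\langle x,y\rangle z+\langle z,y\rangle x\big).
\]
For $t\in\Gamma$ let $\lambda_te_i=e_{i+t}$ and $T_t=(2+\lambda_t)/\sqrt5$, and let $T_\infty=I$. These self-adjoint operators define a bounded invertible operator $T$ on $\ell^\infty(X,H)$. Put
\[
E=C(X,H),\qquad F=TE.
\]

\noindent{\it Proof of Theorem \ref{counter}.}
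We have $T_t^2=I+\frac45\lambda_t$, and this tends weakly to $I$ as $t\to\infty$. So $\langle Tx,Ty\rangle\in C(X)$ for $x,y\in E$. As $F$ is a closed $C(X)$-submodule, it is a subtriple.

On either module, the fields $z\mapsto\phi(z)z$, where $\phi$ is a bounded $C(X)$-linear map into $C(X)$, commute with each other. They include the fields $q_b$ for $b$ in the module, and $T$ matches the two families. By Proposition \ref{polar}(a), $T$ is structural. Hence $M_E$ and $M_F$ are biholomorphic.

Suppose that $\Phi:E\to F$ is a surjective linear isometry, and so a triple isomorphism. In both triples the minimal non-zero closed ideals are the spaces $H_t$ of functions supported at a single point $t\in\Gamma$. Moreover, $x(t)=0$ if and only if $\{x,H_t,H_t\}=0$. Consequently
\[
(\Phi x)(t)=u_t\,x(\sigma t),\qquad t\in\Gamma,
\]
where $\sigma$ is a permutation of $\Gamma$ and the $u_t$ are unitary. Regard $e_i$ as a constant function, and put $x_i=\Phi^{-1}Te_i\in E$. Then
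\begin{equation}\label{inner}
\langle x_i(\sigma t),x_j(\sigma t)\rangle=\delta_{ij}+\tfrac45\,\delta_{t,\,i+j}.
\end{equation}
Letting $t\to\infty$ shows that the vectors $x_i(\infty)$ are orthonormal. By continuity, each set
\[
N_i=\{t\in\Gamma:\|x_i(\sigma t)-x_i(\infty)\|\ge1/3\}
\]
is finite. If $i\ne j$, then $i+j\in N_i\cup N_j$. Otherwise the left side of (\ref{inner}) at $t=i+j$ would have modulus less than $2/3$, whereas the right side is $4/5$.

Take a countably infinite set $\Lambda\subset\Gamma$, and choose $j$ outside the countable set $\Lambda\cup\bigcup_{i\in\Lambda}(i+N_i)$. Then $i+j\in N_j$ for all $i\in\Lambda$, which is impossible because $N_j$ is finite. \qed

\end{document}
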